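\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\g}{\gamma}
\newcommand{\s}{\Sigma}
\newcommand{\ee}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Spinors, the algebra of curves and the decorated Teichm\"uller space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Roger and Yang that signed $\lambda$--lengths define a homomorphism of Poisson algebras from the algebra $\C(\s)$ of arcs and loops on a punctured surface to the smooth functions on the decorated Teichm\"uller space. The proof uses no hyperbolic trigonometry. Each arc or loop is represented by a $2\times2$ matrix, and the Goldman bracket with a fixed curve is identified with an explicit first-order motion of the horocycles. As a consequence, we recover the cosine formula for arcs and loops.
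\end{abstract}

\section{Introduction}

The algebra of curves $\C(\s)$ of a punctured surface $\s$ was introduced by Roger and Yang \cite{RY} as the classical limit of their skein algebra of arcs and links. Its generators are the loops on $\s$, the arcs between punctures and the punctures themselves, and it carries a Poisson bracket extending that of Goldman \cite{G}. Its geometric counterpart is Penner's decorated Teichm\"uller space $\T^d(\s)$ \cite{Penner}, with the Weil-Petersson Poisson structure described by Mondello \cite{Mondello}. The main theorem of \cite{RY} connects the two.

\begin{theorem}[Roger--Yang]\label{intro}
If $\s$ has at least one puncture and $\chi(\s)<0$, then horocycle lengths, signed $\lambda$--lengths of arcs and signed traces of loops define a homomorphism of Poisson algebras
\[\Phi\colon\C(\s)\to C^\infty(\T^d(\s)).\]
\end{theorem}

The precise statement is Theorem~\ref{main}. The original proof derives a length identity for each type of intersection from the cosine laws of generalized hyperbolic triangles, and fixes the signs by an induction over curls and bigons. To compare the brackets, it relies on a separate diagrammatic proof that the Goldman bracket respects the relations of $\C(\s)$, and on Mondello's computation of the kernel of his bi-vector. Building on the theorem, Moon and Wong \cite{MW1,MW2} and Bloomquist, Karuo and L\^e \cite{BKL} later showed that $\Phi$ is injective.

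The purpose of this paper is to give a proof which needs none of these ingredients. It has two steps. First, we lift the tangent vectors of a curve to $SL_2(\R)$. This attaches a matrix to the curve, of determinant one for a loop and of rank one for an arc, whose trace is the value of $\Phi$, sign included. The defining relations of $\C(\s)$ become identities of linear algebra. Second, we represent horocycles by vectors $u\in\R^2$, called spinors, so that $\lambda$--lengths are determinants. Given a curve $\alpha$, formula \eqref{motion} assigns a velocity $\dot u$ to each spinor, and the bracket of $\alpha$ with an arc turns out to be the derivative of the corresponding determinant. Bracketing with $\alpha$ is therefore differentiation along a tangent vector of $\T^d(\s)$. By antisymmetry, it only remains to compare the two brackets on the edges of a triangulation.

Apart from basic plane topology and hyperbolic geometry, we use only that the $\lambda$--lengths of these edges are coordinates on $\T^d(\s)$. That $\C(\s)$ is a Poisson algebra is a separate result of \cite{RY}. It gives the statement its meaning but plays no part in the proof, since we establish the bracket identity for arbitrary representatives. We do not discuss the quantization of $\C(\s)$.

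The first step adapts known ideas. Twisted $SL_2$--local systems on the unit tangent bundle are due to Fock and Goncharov \cite{FG}, and their use for the signs of skein relations is found in Bonahon and Wong \cite{BW} and D.~Thurston \cite{Thurston,Notes}. They also appear in Li's study of $\C(\s)$ \cite{Li}. The expression of $\lambda$--lengths as determinants is the spinor form of Penner's light-cone model (see \cite{FG} and Mathews \cite{Mathews}), and Musiker and Williams \cite{MuW} prove skein relations for arcs by matrix identities. In the second step, the reduction to edges comes from \cite{RY}, and the first term of \eqref{motion} is the infinitesimal twist familiar from Wolpert \cite{W1} and Goldman \cite{G}. Wolpert \cite{W2} also treats shears along ideal arcs, provided that their weights add up to zero at each cusp. The ingredient that we believe to be new is the second term of \eqref{motion}, which lets a single arc act on decorated surfaces and accounts for the puncture terms of the bracket.

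\section{The algebra of curves and its bracket}

Throughout, $\s$ is a closed connected oriented surface with a finite non-empty set $V$ of punctures removed, and $\chi(\s)<0$. We recall the definitions of \cite{RY}.

A \emph{generalized curve} is a finite union of unoriented immersed loops and arcs, the arcs running from puncture to puncture. It is taken in general position: its crossings in $\s$ are transverse double points, and its ends reach each puncture radially, in distinct directions. A \emph{regular isotopy} is a composition of isotopies, Reidemeister Moves II and III, and moves II$'$ which slide one end past another at a puncture. In particular it is a \emph{regular homotopy}, that is, a homotopy through immersed curves with radial ends.

A crossing has two \emph{resolutions}. So does a pair of ends at a puncture $v$: the two ends are joined by a strand passing on one side of $v$ or on the other, and any further ends are left in place.

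\begin{definition}\label{curves}
The algebra $\C(\s)$ is the $\mathbb C[v^{\pm1}:v\in V]$--module spanned by the regular isotopy classes of generalized curves, with union as product, modulo the following relations.
\begin{enumerate}[(1)]
\item \emph{Skein relation:} $\g=\g'+\g''$, if $\g'$, $\g''$ are the resolutions of a crossing of $\g$.
\item \emph{Puncture-skein relation:} $v\g=\g'+\g''$, if $\g'$, $\g''$ are the resolutions of a pair of ends of $\g$ at $v$.
\item \emph{Framing relation:} a circle bounding a disk equals $-2$.
\item \emph{Puncture relation:} a circle around a puncture equals $2$.
\end{enumerate}
\end{definition}

Let $\alpha$ and $\beta$ be generalized curves in general position. If $p$ is a crossing of $\alpha$ with $\beta$, let $\alpha_p\beta^+$ (resp.\ $\alpha_p\beta^-$) be the resolution of $\alpha\cup\beta$ in which a traveler on $\alpha$ turns left (resp.\ right) onto $\beta$. If $s$ is a pair consisting of an end of $\alpha$ and an end of $\beta$ at the same puncture $v(s)$, define $\alpha_s\beta^\pm$ likewise: the traveler approaches $v(s)$ on $\alpha$, turns left (resp.\ right), and goes around $v(s)$ until reaching the end of $\beta$. The \emph{Goldman bracket} is the bracket for which the punctures are central and
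\begin{equation}\label{bracket}
\{\alpha,\beta\}=\frac12\sum_p\big(\alpha_p\beta^+-\alpha_p\beta^-\big)+\frac14\sum_s\frac1{v(s)}\big(\alpha_s\beta^+-\alpha_s\beta^-\big).
\end{equation}
This expression is antisymmetric, and it obeys the Leibniz rule with respect to unions, because each resolution involves only one component of $\alpha$ and one of $\beta$.

\section{The passage to hyperbolic geometry}

\subsection{The decorated Teichm\"uller space and the main theorem}

A point $(m,r)$ of $\T^d(\s)$ is an isotopy class of complete hyperbolic metrics of finite area on $\s$, together with a \emph{decorating horocycle} of length $r(v)$ at each puncture $v$. For an arc $\g$, put $\lambda(\g)=e^{l(\g)/2}$, where $l(\g)$ is the signed length of its geodesic representative between the decorating horocycles, and put $\lambda(\g)=0$ if $\g$ can be homotoped into a puncture. For a loop, put $\lambda(\g)=2\cosh\frac{l(\g)}2$, where $l(\g)$ is the geodesic length, taken to be $0$ if $\g$ is peripheral or null-homotopic. The functions $\lambda(\g)$ and $r(v)$ are smooth.

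Fix an ideal triangulation $T$ of $\s$, with edge set $E$. By Penner's theorem \cite[Theorem 3.1]{Penner}, the functions $\lambda(e)$, $e\in E$, are global coordinates on $\T^d(\s)$.

Let $s$ be a pair of ends of geodesic arcs $\alpha$ and $\beta$ at $v$. Write $\theta_s$ for the length of the decorating horocycle from the end of $\alpha$ counterclockwise to the end of $\beta$, and put $\theta'_s=r(v)-\theta_s$. Mondello's bi-vector field is given, for distinct edges $e$ and $f$, by a sum over their pairs of ends:
\begin{equation}\label{WP}
\Pi_{WP}\big(dl(e),dl(f)\big)=\frac14\sum_s\frac{\theta'_s-\theta_s}{r(v(s))}.
\end{equation}
The associated Weil-Petersson bracket is $\{F,G\}_{WP}=4\,\Pi_{WP}(dF,dG)$. The factor $4$ is the normalization under which the theorem is proved in \cite{RY}.

\begin{definition}\label{curling}
A connected curve is \emph{standard} if it is a geodesic, runs along a horocycle, or is a small embedded circle. By general position, any loop, and any arc with $\lambda\neq0$, can be made standard by regular homotopies and Reidemeister Moves I. Its \emph{curling number} $c(\g)$ is the number of Moves I used, plus $1$ if $\g$ is a null-homotopic loop. For the remaining arcs we put $c(\g)=0$.
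\end{definition}

In \cite{RY} one counts the moves that remove the curls of $\g$. Only the parity of $c(\g)$ matters, and Lemma~\ref{trace} will show that all choices of moves give the same parity. The parity does not depend on the metric, since standard curves vary with it by regular homotopy. We extend $c$ additively and $\lambda$ multiplicatively to generalized curves.

\begin{theorem}[{\cite[Theorem 3.4]{RY}}]\label{main}
The formulas $\Phi(v)=r(v)$ and $\Phi(\g)=(-1)^{c(\g)}\lambda(\g)$ define an algebra homomorphism $\Phi\colon\C(\s)\to C^\infty(\T^d(\s))$, and
\[\Phi(\{x,y\})=\{\Phi(x),\Phi(y)\}_{WP}\qquad\text{for all }x,y\in\C(\s).\]
\end{theorem}

In Section~\ref{spinors} we compute $\Phi$ on curves and on their resolutions. The relations are checked in Section~\ref{algebra}, and the brackets are compared in Section~\ref{poisson}. All identities are verified at a fixed point $(m,r)$, and we take the ends of all arcs to be geodesic rays for $m$.

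\subsection{The spinor identities}\label{spinors}

Let $\ee_1,\ee_2$ be the standard basis of $\R^2$ and let $\la x,y\ra=\det(x,y)$. Any three vectors satisfy
\begin{equation}\label{plucker}
\la x,y\ra z+\la y,z\ra x+\la z,x\ra y=0.
\end{equation}

Identify the universal cover of $\s$ with the upper half-plane $\HH$. By sending $g$ to the image under $g$ of the upward unit vector at $i$, we view $SL_2(\R)$ as a double cover of the unit tangent bundle of $\HH$. Right multiplication by
\[A(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}\qquad\text{and}\qquad K(\psi)=\begin{pmatrix}\cos\frac\psi2&\sin\frac\psi2\\-\sin\frac\psi2&\cos\frac\psi2\end{pmatrix}\]
gives, respectively, the geodesic flow and the counterclockwise rotation of a vector through $\psi$. Note that $K(\pm2\pi)=-I$.

We call $\pm g\ee_1$ the \emph{spinors} of the horocycle $g\cdot\{\operatorname{Im}z=1\}$. This horocycle passes through $g\cdot i$ and is centered at the forward end of the geodesic tangent to $g$. Since $g\ee_2=-gK(\pi)\ee_1$, the vectors $\pm g\ee_2$ are the spinors of the horocycle through the same point centered at the backward end. If $u$ is a spinor of a lift of the decorating horocycle at $v$, then the deck transformation turning once counterclockwise along it is represented by
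\begin{equation}\label{parabolic}
Px=x+r(v)\la u,x\ra u.
\end{equation}
Indeed, we may assume that $u=\ee_1$, and then $P$ acts as $z\mapsto z+r(v)$.

\begin{definition}
Let $\g$ be an oriented immersed arc or loop, parametrized by $\R$, with period $1$ in the case of a loop. Let $\wt\g$ be a lift of $\g$ to $\HH$. A \emph{frame} of $\wt\g$ is one of the two continuous lifts $g(t)\in SL_2(\R)$ of its unit tangent vector. The \emph{matrix} $N$ of $\wt\g$ is defined as follows.
\begin{enumerate}[(1)]
\item If $\g$ is a loop, then $g(t+1)=Ng(t)$.
\item If $\g$ is an arc, let $u^+$ and $u^-$ be the spinors of the decorating horocycles at the terminal and initial ends of $\wt\g$, with signs such that $u^+$ is a positive multiple of $g(t)\ee_1$ for $t\gg0$ and $u^-$ is a positive multiple of $g(t)\ee_2$ for $t\ll0$. Then $Nx=\la x,u^-\ra u^+$.
\end{enumerate}
\end{definition}

The matrix $N$ does not depend on the frame, and changing the lift conjugates it. For an arc and any matrix $Y$ we have $\tr(YN)=\la Yu^+,u^-\ra$. We write $N^\circ=N-\frac12(\tr N)I$.

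\begin{lemma}\label{trace}
\begin{enumerate}[(1)]
\item Reversing the orientation of $\g$ replaces $N$ by $\overline N=(\tr N)I-N$. It therefore preserves $\tr N$ and changes the sign of $N^\circ$.
\item The number $\tr N$ is invariant under regular homotopy, changes sign under a Reidemeister Move I, and is equal to $(-1)^{c(\g)}\lambda(\g)=\Phi(\g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reversed lift has the frame $g(-t)K(\pi)$. For a loop this replaces $N$ by $N^{-1}$, and the claim is the Cayley--Hamilton identity. For an arc it replaces $(u^+,u^-)$ by $(-u^-,u^+)$, and the claim is \eqref{plucker}.

(2) During a regular homotopy the frame varies continuously, while $N$ or $u^\pm$ is determined up to sign. So $N$ is constant. A curl adds a full turn to the tangent vector and multiplies the frame beyond it by $-I$, which changes $N$ to $-N$.

It remains to evaluate $\tr N$ on standard curves. Along a geodesic we may take the frame $A(t)$, where $t$ is arc length. A closed geodesic then has $N=A(l)$, of trace $2\cosh\frac l2$. A geodesic arc meeting its horocycles at times $0$ and $l$ has $u^-=\ee_2$ and $u^+=e^{l/2}\ee_1$, so $\tr N=e^{l/2}$. Along a horocycle the frame is an orbit of a unipotent one-parameter group, so $\tr N=2$. A small circle has $N=-I$. Finally, an arc homotopic into a puncture has $u^+=\pm u^-$, so $\tr N=0$.
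\end{proof}

\begin{lemma}\label{crossing}
Let $p$ be a crossing of two distinct oriented connected curves $\alpha$ and $\beta$, and let $N_\alpha$, $N_\beta$ be the matrices of lifts crossing at a point $\wt p$ above $p$. Put $\varepsilon_p=1$ if $\beta$ crosses $\alpha$ from right to left, and $\varepsilon_p=-1$ otherwise. Then
\begin{enumerate}[(1)]
\item $\Phi(\alpha_p\beta^+)+\Phi(\alpha_p\beta^-)=\Phi(\alpha)\Phi(\beta)$,
\item $\Phi(\alpha_p\beta^+)-\Phi(\alpha_p\beta^-)=2\varepsilon_p\tr(N_\alpha^\circ N_\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that the resolution compatible with the orientations has value $\tr(N_\alpha N_\beta)$. Choose frames $g_\alpha$, $g_\beta$ that differ at $\wt p$ by $K(\psi)$ with $|\psi|<\pi$. Then a frame of the resolution which arrives along one of them leaves along the other.

If both curves are arcs, the resolution consists of two arcs, and its value is $\la u_\beta^+,u_\alpha^-\ra\la u_\alpha^+,u_\beta^-\ra=\tr(N_\alpha N_\beta)$. Otherwise, by symmetry, let $\alpha$ be a loop. A lift of the resolution follows $g_\beta$ up to $\wt p$, follows $g_\alpha$ for one period, and continues along $N_\alpha g_\beta$. It is thus an arc with spinors $u^-_\beta$ and $N_\alpha u_\beta^+$, or a loop, and in both cases its matrix is $N_\alpha N_\beta$. This proves the claim.

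The compatible resolution is the positive one exactly when $\varepsilon_p=1$. Reversing $\alpha$ shows that the other one has value $\tr(\overline N_\alpha N_\beta)$. Now use $N_\alpha+\overline N_\alpha=\Phi(\alpha)I$ and $N_\alpha-\overline N_\alpha=2N_\alpha^\circ$.
\end{proof}

Next consider an end of an arc $\alpha$ at a puncture $v$, and a spinor $u$ of a lift of the decorating horocycle at $v$. Orient $\alpha$ toward this end and take coordinates in which $u=\ee_1$. The lifts of $\alpha$ arriving at $\infty$ through this end finish with upward vertical rays. Listed from left to right, they are $\wt\alpha_k=P^k\wt\alpha_0$, $k\in\mathbb Z$. Give $\wt\alpha_k$ the frame $g_k$ whose terminal spinor is $u$, and let $a_k$ be its initial spinor. Since $Pu=u$, we have $g_k=P^kg_0$ and $a_k=P^ka_0$. Also $\la u,a_k\ra=\Phi(\alpha)$, so \eqref{parabolic} gives
\begin{equation}\label{step}
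a_{k+1}-a_k=r(v)\Phi(\alpha)\,u.
\end{equation}

\begin{lemma}\label{puncture}
Let $\beta$ be an arc leaving $v$ through another end, and let $s$ be the resulting pair of ends. Take a lift $\wt\beta$ of $\beta$ leaving $\infty$ between $\wt\alpha_0$ and $\wt\alpha_1$, framed so that its initial spinor is $u$, and let $b$ be its terminal spinor.
\begin{enumerate}[(1)]
\item If $\alpha$ and $\beta$ are distinct arcs, then
\[\Phi(\alpha_s\beta^+)=\la b,a_1\ra\qquad\text{and}\qquad\Phi(\alpha_s\beta^-)=-\la b,a_0\ra.\]
\item If moreover they are geodesic, these two numbers are $\theta'_s\lambda(\alpha)\lambda(\beta)$ and $\theta_s\lambda(\alpha)\lambda(\beta)$.
\item If $\alpha=\beta$, the two resolutions are loops with matrices $M$ and $-MP$, for some $M\in SL_2(\R)$ with $Mu=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a frame as $UK(\psi)$, with $U$ upper triangular with positive diagonal. Then $\psi\in\R/4\pi\mathbb Z$ lifts the angle from the upward direction to the tangent vector. The frames $g_k$ end with $\psi=0$. The frame $g_\beta$ of $\wt\beta$ begins with $\psi=\pi$, because $K(\pi)\ee_2=\ee_1$.

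The positive resolution lifts to $\wt\alpha_1$ followed by a left U-turn onto $\wt\beta$. Here $\psi$ goes from $0$ to $\pi$, so $g_1$ continues as $g_\beta$. The negative resolution lifts to $\wt\alpha_0$ followed by a right U-turn onto $\wt\beta$. Here $\psi$ goes from $0$ to $-\pi$, so $g_0$ continues as $-g_\beta$. This proves (1). It also proves (3), with $M$ defined by $g_\beta=Mg_1=MPg_0$.

In (2), the lifts $\wt\alpha_k$ and $\wt\beta$ are vertical lines, say over $x_k$ and $x$. From $\la u,a_k\ra=\lambda(\alpha)$ and $\la b,u\ra=\lambda(\beta)$ we get $a_k=\lambda(\alpha)(x_k,1)$ and $b=-\lambda(\beta)(x,1)$. Substitute in (1), using $x_1-x=\theta'_s$ and $x-x_0=\theta_s$.
\end{proof}

\subsection{The skein relations and the algebra homomorphism}\label{algebra}

\begin{proposition}\label{hom}
The map $\Phi$ is a well-defined algebra homomorphism.
\end{proposition}

\begin{proof}
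By definition $\Phi$ is multiplicative under unions. By Lemma~\ref{trace} it is invariant under regular isotopy and respects the framing and puncture relations.

The skein relation at a crossing of two distinct components is Lemma~\ref{crossing}(1). At a self-crossing of a connected curve $\g$, one resolution $\g'$ has two components; let $\g''$ be the other resolution. Push the two strands of $\g'$ across each other by a Move II, and apply Lemma~\ref{crossing}(1) at one of the two new crossings. Its resolutions are $\g$, and $\g''$ with a curl added. Hence $\Phi(\g')=\Phi(\g)-\Phi(\g'')$, as required.

For the puncture-skein relation we use Lemma~\ref{puncture}. If the two ends belong to distinct arcs, then by \eqref{step} the values of the resolutions add up to
\[\la b,a_1-a_0\ra=r(v)\Phi(\alpha)\la b,u\ra=r(v)\Phi(\alpha)\Phi(\beta).\]
If they belong to one arc $\beta$, then by \eqref{parabolic} the values add up to
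\[\tr\big(M(I-P)\big)=-r(v)\la u,Mu\ra=r(v)\la b,u\ra=r(v)\Phi(\beta).\qedhere\]
\end{proof}

\subsection{The comparison of the Poisson brackets}\label{poisson}

For generalized curves $\alpha$ and $\beta$ in general position, let $B(\alpha,\beta)$ be the value at $(m,r)$ of $\Phi$ applied to the right-hand side of \eqref{bracket}. It is antisymmetric and obeys the Leibniz rule. It also has the following locality property.
\begin{enumerate}
\item[(L)] A skein or puncture-skein relation applied to $\beta$ inside a disk disjoint from $\alpha$ is satisfied by $B(\alpha,\cdot\,)$, with $v$ replaced by the number $r(v)$.
\end{enumerate}
Indeed, every term of \eqref{bracket} contains this disk unchanged, and Proposition~\ref{hom} applies term by term.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\alpha$ be a connected curve. To each spinor $u$ of a lifted decorating horocycle one can assign a vector $\dot u\in\R^2$, changing sign with $u$, such that
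\begin{equation}\label{variation}
B(\alpha,\beta)=\la\dot u^+,u^-\ra+\la u^+,\dot u^-\ra
\end{equation}
for every arc $\beta$ in general position with $\alpha$ and every framed lift of $\beta$, with spinors $u^\pm$.
\end{lemma}

\begin{proof}
The lifts of $\alpha$ form a locally finite family in $\HH$. Each is a closed curve or a properly immersed line, so it has algebraic intersection number $0$ with every closed path. Hence there is a locally constant function $X$ on their complement, with values in the traceless matrices, which increases by $N^\circ_{\wt\alpha}$ whenever one crosses a lift $\wt\alpha$ from right to left. By Lemma~\ref{trace}(1), this rule does not depend on the orientation given to $\wt\alpha$.

Let $u$ be a spinor over the puncture $v$. Take a point $z$ off the lifts of $\alpha$, in a horoball centered at the cusp of $u$ which is small enough to meet these lifts only in rays going to that cusp. For each end of $\alpha$ at $v$, number its lifts $\wt\alpha_k$ as in \eqref{step} so that $z$ lies between $\wt\alpha_0$ and $\wt\alpha_1$. Define
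\begin{equation}\label{motion}
\dot u=X(z)\,u+\frac1{4r(v)}\sum_{\text{ends of $\alpha$ at $v$}}(a_0+a_1).
\end{equation}
This changes sign with $u$, because the $a_k$ do.

We check that it does not depend on $z$. The matrix of $\wt\alpha_1$ sends $u$ to $\la u,a_1\ra u=\Phi(\alpha)u$, so its traceless part sends $u$ to $\frac12\Phi(\alpha)u$. When $z$ crosses $\wt\alpha_1$ from left to right, the first term of \eqref{motion} therefore changes by $-\frac12\Phi(\alpha)u$. By \eqref{step}, the second changes by
\[\frac{(a_1+a_2)-(a_0+a_1)}{4r(v)}=\frac12\Phi(\alpha)u,\]
and the two changes cancel.

Now compute $\dot u^\pm$ using points $z^\pm$ far out on the two ends of the lift $\wt\beta$. The crossings of $\beta$ with $\alpha$ correspond to the crossings of $\wt\beta$ with the lifts of $\alpha$. By Lemma~\ref{crossing}(2), their contribution to $B(\alpha,\beta)$ is
\[\tr\big((X(z^+)-X(z^-))N_\beta\big)=\la X(z^+)u^+,u^-\ra+\la u^+,X(z^-)u^-\ra,\]
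where we used that $\la Yx,y\ra=-\la x,Yy\ra$ for traceless $Y$. By Lemma~\ref{puncture}(1), the pairs $s$ containing the initial end of $\beta$ contribute $\la u^+,w^-\ra$, where $w^\pm$ denotes the second term of \eqref{motion} for $u^\pm$ and $z^\pm$. Reversing $\beta$ replaces $(u^+,u^-)$ by $(-u^-,u^+)$, so the pairs containing its terminal end contribute $\la-u^-,w^+\ra=\la w^+,u^-\ra$. The sum of the three contributions is \eqref{variation}.
\end{proof}

\begin{proposition}\label{vector}
For each generalized curve $\alpha$ there is a tangent vector $\xi_\alpha$ to $\T^d(\s)$ at $(m,r)$ such that $B(\alpha,\beta)=\xi_\alpha\Phi(\beta)$ for every generalized curve $\beta$ in general position with $\alpha$.
\end{proposition}

\begin{proof}
By the Leibniz rule we may assume that $\alpha$ and $\beta$ are connected. Define $\xi_\alpha$ in Penner's coordinates by $\xi_\alpha\lambda(e)=B(\alpha,e)$, where each geodesic edge $e$ is perturbed into general position with $\alpha$. By \eqref{variation}, the perturbation chosen does not matter.

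Let $\beta$ be an arc. If the two ends of its lift coincide, then $\Phi(\beta)$ vanishes identically, and $B(\alpha,\beta)=0$ by \eqref{variation}. Otherwise they are two vertices of an ideal polygon $Q$ made of finitely many triangles of the lift of $T$. Place the vertices of $Q$ at real points $x_1>\dots>x_n$, and let $u_i$ be the spinor of the decorating horocycle at $x_i$ which is a positive multiple of $(x_i,1)$. For $i<j$ the determinant $\la u_i,u_j\ra$ is positive, so by Lemma~\ref{trace} it is the $\lambda$--length of the geodesic from $x_i$ to $x_j$.

In each triangle of $Q$, identity \eqref{plucker} expresses the vector at one vertex in terms of the other two, with coefficients that are ratios of the determinants along the sides. Passing from triangle to triangle, we can write every $u_i$ in the basis given by one edge. Hence each $\la u_i,u_j\ra$ is a Laurent polynomial $F_{ij}$ in the determinants along the edges of the triangles of $Q$. The polynomial depends only on the combinatorics of $Q$, and the formula holds for any $n$ vectors whose edge determinants are non-zero.

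We use this formula twice. Let $x_i$, $x_j$, $i<j$, be the ends of the lift of $\beta$, and let $e_1,\dots,e_d\in E$ be the projections of the edges in $Q$, with repetitions. Applied at all points of $\T^d(\s)$, the formula gives $\lambda(\beta)=F_{ij}(\lambda(e_1),\dots,\lambda(e_d))$. Applied to the vectors $u_k+t\dot u_k$ and differentiated at $t=0$, it gives, by \eqref{variation} for the edges,
\[\la\dot u_i,u_j\ra+\la u_i,\dot u_j\ra=\sum_{k=1}^d\partial_kF_{ij}\cdot B(\alpha,e_k)=\xi_\alpha\lambda(\beta).\]
Orient $\beta$ from $x_j$ to $x_i$ and frame it so that $u^-=u_j$. Then $u^+=\sigma u_i$ for a sign $\sigma$, and $\Phi(\beta)=\sigma\lambda(\beta)$. Multiplying the last equation by $\sigma$ gives $B(\alpha,\beta)=\xi_\alpha\Phi(\beta)$.

If $\beta$ is a loop, choose an arc $\eta$ with $\lambda(\eta)\ne0$ which is in general position with $\alpha\cup\beta$ and crosses $\beta$ at some point $p$. Both resolutions $\eta_p\beta^\pm$ are arcs. By (L) and the previous case,
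\[B(\alpha,\eta\cup\beta)=\xi_\alpha\Phi(\eta_p\beta^+)+\xi_\alpha\Phi(\eta_p\beta^-)=\xi_\alpha\big(\Phi(\eta)\Phi(\beta)\big).\]
Expand both sides by the Leibniz rule, cancel the terms involving $B(\alpha,\eta)=\xi_\alpha\Phi(\eta)$, and divide by $\Phi(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{hom}, it remains to show that $B(\alpha,\beta)=\{\Phi(\alpha),\Phi(\beta)\}_{WP}$ and that each $r(v)$ is central for $\{\ ,\ \}_{WP}$.

For curves in general position, the antisymmetry of $B$ reads
\begin{equation}\label{anti}
\xi_\alpha\Phi(\beta)=-\xi_\beta\Phi(\alpha).
\end{equation}
Letting $\beta$ run over perturbed edges, we see that $\xi_\alpha$ depends only on the function $\Phi(\alpha)$. A small perturbation does not change this function, so \eqref{anti} holds for all pairs of curves. In particular $\xi_e\lambda(e)=0$ for $e\in E$. Two distinct geodesic edges $e$, $f$ do not cross, so Lemma~\ref{puncture}(2) and \eqref{WP} give
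\[\xi_e\lambda(f)=B(e,f)=\frac14\sum_s\frac{\theta'_s-\theta_s}{r(v(s))}\,\lambda(e)\lambda(f)=\{\lambda(e),\lambda(f)\}_{WP}.\]
Thus $\xi_e=\{\lambda(e),\cdot\,\}_{WP}$. For any $\alpha$, equation \eqref{anti} now gives $\xi_\alpha\lambda(e)=\{\Phi(\alpha),\lambda(e)\}_{WP}$ for all $e\in E$. Hence $\xi_\alpha=\{\Phi(\alpha),\cdot\,\}_{WP}$, which is the first assertion.

Fix a puncture $v$, and suppose that $\alpha$ has no end at $v$. Let $\beta$ consist of two parallel copies of an edge ending at $v$, and resolve a pair of its ends at $v$ in a disk disjoint from $\alpha$. By (L) and Proposition~\ref{vector},
\[\xi_\alpha\big(r(v)\Phi(\beta)\big)=r(v)\,\xi_\alpha\Phi(\beta).\]
Since $\Phi(\beta)\neq0$, we get $\{\Phi(\alpha),r(v)\}_{WP}=\xi_\alpha r(v)=0$. Now let $e$ be any edge. Two parallel copies of $e$ have an even number $2k$ of ends at $v$. Resolving these ends in pairs expresses $r(v)^k\lambda(e)^2$ as a sum of functions $\Phi(\alpha)$ in which $\alpha$ has no end at $v$. So $r(v)$ Poisson-commutes with $r(v)^k\lambda(e)^2$, hence with every coordinate $\lambda(e)$, and is central.
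\end{proof}

The same formulas yield the extension of Wolpert's cosine formula \cite{W1} obtained in \cite{RY}.

\begin{corollary}
Let $\alpha$ and $\beta$ be geodesic arcs or closed geodesics in general position, and let $\theta_p\in(0,\pi)$ be the counterclockwise angle from $\alpha$ to $\beta$ at a crossing $p$. Then
\[\Pi_{WP}\big(dl(\alpha),dl(\beta)\big)=\frac12\sum_p\cos\theta_p+\frac14\sum_s\frac{\theta'_s-\theta_s}{r(v(s))}.\]
In particular, $\Pi_{WP}$ does not depend on the triangulation $T$.
\end{corollary}

\begin{proof}
Write $\lambda'=d\lambda/dl$ and $H=\operatorname{diag}(1,-1)$. By the proof of Lemma~\ref{trace}, a geodesic with frame $gA(t)$ has $N^\circ=\lambda'\,gHg^{-1}$, whether it is an arc or a loop. Since $\tr\big(HK(\psi)HK(\psi)^{-1}\big)=2\cos\psi$, Lemma~\ref{crossing}(2) shows that a crossing $p$ contributes $2\lambda'(\alpha)\lambda'(\beta)\cos\theta_p$ to $B(\alpha,\beta)$. For arcs $\lambda=2\lambda'$, so by Lemma~\ref{puncture}(2) a pair $s$ contributes $\lambda'(\alpha)\lambda'(\beta)(\theta'_s-\theta_s)/r(v(s))$. By Theorem~\ref{main}, the total is $4\lambda'(\alpha)\lambda'(\beta)\,\Pi_{WP}(dl(\alpha),dl(\beta))$. The last statement follows by applying the formula to the edges of another triangulation.
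\end{proof}

\end{document}
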